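\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcounter{claim}[subsection]
\newenvironment{claim}
  {\refstepcounter{claim}\par\medskip\noindent(\arabic{claim})\ \itshape}
  {\par\medskip}
\newenvironment{proofclaim}
  {\noindent\ignorespaces}{ Thus (\arabic{claim}) holds.\par\medskip}

\newcommand{\sm}{\setminus}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\ex}{ex}

\title{Excluding short cycles from a controlled class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scott and Seymour proved that a $2$-controlled class of triangle-free graphs
with unbounded chromatic number has holes of every length at least five, and
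they left the length four open. We show that this length can be avoided.

More generally, for every $\rho\ge 2$ we construct a hereditary class of
graphs of girth at least $2\rho+1$ and unbounded chromatic number, in which
every graph $G$ has a ball of radius $\rho$ with chromatic number at least
$\chi(G)/3-2$. The girth is best possible. It follows that, for every
$\rho\ge3$, a $\rho$-controlled class need not be $(\rho-1)$-controlled.
\end{abstract}

\section{Introduction}

We write $\chi(G)$ for the chromatic number of a graph $G$. A \emph{hole} is
an induced cycle of length at least four, and the \emph{girth} of $G$ is the
length of its shortest cycle. A class is \emph{hereditary} if it is closed
under taking induced subgraphs, and $G$ is \emph{$F$-free} if none of its
induced subgraphs is isomorphic to $F$. The \emph{ball} of radius $\rho$
around a vertex $z$ is the subgraph induced by the vertices at distance at most
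$\rho$ from $z$. The largest chromatic number of a ball of radius $\rho$ in $G$
is denoted by $\chi^\rho(G)$.

By a theorem of Erd\H{o}s \cite{erdos}, $\chi(G)$ can be arbitrarily large
while all balls of a given radius are trees. A hereditary class is
\emph{$\rho$-controlled} if, on the contrary, there is a non-decreasing
function $f$ such that $\chi(G)\le f(\chi^\rho(G))$ for all its members. This
notion originates in the work of Scott \cite{scott}. Many bounds on the
chromatic number are proved by showing first that a class is controlled, and
then working inside its balls. Graphs with bounded clique number and no long
hole are a typical example \cite{longholes}. It is therefore useful to know
what control alone forces. Scott and Seymour \cite[Section~2]{consecutive}
were unable to decide whether it forces the shortest possible hole.

\begin{question}[Scott and Seymour]\label{q:main}
Does every $2$-controlled class of triangle-free graphs with unbounded
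chromatic number contain a hole of length four?
\end{question}

Three lines of earlier work are related to this question.

\medskip

The first one concerns the other lengths. In \cite{consecutive} it is proved
that the answer is positive when four is replaced by any $\ell\ge5$, and that
for $\rho\ge3$ a $\rho$-controlled class of triangle-free graphs with unbounded
chromatic number has holes of every length $\ell\ge4\rho(\rho+2)$. For classes
of bounded clique number, the same is true for $\ell\ge24$ if $\rho=2$ and for
$\ell\ge8\rho^2+6\rho$ otherwise \cite{residue}.

\medskip

The second one concerns classes that exclude the induced subdivisions of a
fixed graph. Chudnovsky, Scott and Seymour \cite{chandeliers} showed that if
such a class is $\rho$-controlled for some $\rho$, then it is $2$-controlled.
String graphs are an example. Abrishami \textit{et al.}~\cite{burling} proved
that in these controlled classes a large chromatic number always comes from a
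large clique or from a large graph of Burling's sequence. They deduced that
Burling graphs, like complete graphs, form a minimal hereditary class of
unbounded chromatic number. No class of this kind can give a negative answer
to Question~\ref{q:main}, because its members of girth at least five have
bounded average degree, by a theorem of K\"uhn and Osthus \cite{ko}.

\medskip

The third one concerns graphs whose chromatic number drops as soon as one
induced subgraph is avoided. Carbonero \textit{et al.}~\cite{chms} found
$K_4$-free graphs of large chromatic number whose triangle-free induced
subgraphs are $4$-colorable. Gir\~ao \textit{et al.}~\cite{girao} extended this
from the triangle to other graphs $F$, keeping the clique number or the odd
girth of $F$. These results do not exclude cycles of length four. They also
deal with one graph $F$ at a time, whereas control requires bounds for
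infinitely many graphs $F$ in the same class.

\medskip

Our main result (Theorem~\ref{t:main}) is that, for every $\rho\ge2$, there is
a hereditary class $\CC_\rho$ of graphs of girth at least $2\rho+1$, with
unbounded chromatic number, in which
\[
  \chi(G)\le 3\chi^\rho(G)+6 .
\]
The class $\CC_2$ answers Question~\ref{q:main} in the negative. In a graph of
girth at least $2\rho+2$, every ball of radius $\rho$ is a tree. Hence a
$\rho$-controlled class with girth at least $g$ and unbounded chromatic number
exists if and only if $g\le2\rho+1$. For the same reason $\CC_\rho$ is not
$(\rho-1)$-controlled. So the notions of $\rho$-control are pairwise distinct,
in contrast with the situation in \cite{chandeliers}, and the lower bounds on
$\ell$ in \cite{consecutive,residue} have to grow with $\rho$. We also observe
that at girth $2\rho+1$ no further length of hole can be avoided
(Theorem~\ref{t:holes}).

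The construction places copies of given graphs on the edges of a random
hypergraph of large girth, as Ne\v{s}et\v{r}il and R\"odl did in \cite{nr}, and
it does so at many different densities. Random multipartite graphs with many
scales were used by Janzer, Steiner and Sudakov \cite{jss}. Random multipartite
graphs also appear in the recent solutions of the Erd\H{o}s--Hajnal problem on
subgraphs of large girth (see \cite{nw}) and of the El-Zahar--Erd\H{o}s problem
\cite{lm}. The latter construction, by Liu and Meng, has parts of equal size
and large girth, as ours does. The main point of the present paper is a
coloring property that survives the construction with no increase in the
number of colors, so that the construction can be iterated indefinitely.

\medskip

Section~\ref{s:notation} fixes the notation, and Section~\ref{s:prelim}
introduces this coloring property together with the other tools. The classes
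$\CC_\rho$ are built in Section~\ref{s:main}, and Section~\ref{s:holes} deals
with the lengths of holes. We do not know whether a multiplicative factor is
needed in our bound.

\begin{question}
Is there a hereditary class of graphs of girth at least five in which
$\chi(G)$ is unbounded and $\chi(G)-\chi^2(G)$ is bounded?
\end{question}

\section{Terminology and notation}\label{s:notation}

Graphs are finite and simple, and $[m]=\{1,\dots,m\}$. The subgraph of $G$
induced by $X$ is $G[X]$.

A \emph{ranked graph} is a graph in which every vertex $v$ has a positive
integer $\pi(v)$, its \emph{rank}, such that adjacent vertices have different
ranks. Induced subgraphs inherit the ranks.

Let $\rho\ge2$. The \emph{$\rho$-cone} over a graph $G$ is obtained by adding a
new vertex $z$, the \emph{apex}, and joining $z$ to each vertex of $G$ by a new
path of length $\rho$. The interiors of these paths are pairwise disjoint, so
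their vertices have degree two. Every vertex of the cone is at distance at most
$\rho$ from $z$. A cycle of the cone that is not a cycle of $G$ contains two of
the new paths and an edge of $G$, so its length is at least $2\rho+1$.

Let $\PP$ be a finite family of finite sets, and let $V(\PP)$ be its union. The
\emph{incidence graph} of $\PP$ is the bipartite graph in which each member of
$\PP$ is adjacent to its elements. The \emph{excess of $\PP$ over a set $Z$} is
\[
  \ex(\PP/Z)=\sum_{Q\in\PP}|Q|-|V(\PP)\sm Z| ,
\]
and we put $\ex(\PP)=\ex(\PP/\emptyset)$. When $\PP$ and $Z$ are given, a
\emph{joint} is an element outside $Z$ that belongs to at least two members of
$\PP$. An \emph{attachment} of $Q\in\PP$ is an element of $Q$ that is a joint
or belongs to $Z$.

\section{Preliminaries}\label{s:prelim}

We use Chernoff's bound in the following form: a binomial random variable with
mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$. The next
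theorem is needed only in Section~\ref{s:holes}.

\begin{theorem}[Scott and Seymour \cite{rainbow}]\label{t:rainbow}
For all $\kappa,s\ge1$ there is $c$ such that, in every proper coloring of a
graph with clique number at most $\kappa$ and chromatic number at least $c$,
some induced path on $s$ vertices receives $s$ different colors.
\end{theorem}

We now describe the coloring property that is carried through the induction.
Let $q\ge1$. We use the colors of $[3q]$, and we split them into $q$
\emph{palettes} $P_i=\{3i-2,3i-1,3i\}$, $i\in[q]$. A \emph{request} on a ranked
graph $H$ consists of
\begin{itemize}
\item a set $R$ of at most two vertices, and a proper coloring $\gamma$ of
  $H[R]$;
\item an integer $\tau$, the \emph{threshold};
\item an injection $\psi$ from
  $\{\pi(v): v\in V(H)\sm R,\ \pi(v)\ge\tau\}$ to $[q]$.
\end{itemize}
A proper $3q$-coloring of $H$ \emph{meets} the request if it extends $\gamma$
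and gives to every vertex $v\notin R$ with $\pi(v)\ge\tau$ a color of
$P_{\psi(\pi(v))}$. We say that $H$ is \emph{$q$-flexible} if every request on
$H$ can be met. In other words, we may precolor any two vertices, and impose
distinct palettes on up to $q$ of the highest ranks present among the other
vertices.

\begin{remark}\label{r:flex}
A $q$-flexible graph is $3q$-colorable: take $R=\emptyset$ and a threshold
larger than all ranks. Flexibility is not affected if the ranks are renamed by
an increasing map. Finally, a request leaves at least three colors available at
each vertex outside $R$, so every ranked graph of maximum degree at most two is
$q$-flexible.
\end{remark}

Flexible graphs will be glued along families of small excess. The following
lemma allows us to take such a family apart.

\begin{lemma}\label{l:reduce}
Let $\PP$ be a non-empty family and let $Z$ be a set. Suppose that
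\begin{enumerate}
\item[(i)] every member of $\PP$ has at least two attachments, and
\item[(ii)] no joint lies in exactly two members, both of which have exactly
  two attachments.
\end{enumerate}
Then $\ex(\PP/Z)\ge\frac76|\PP|$. If moreover $|Z|\le2$ and the incidence graph
of $\PP$ is a forest, then $\PP$ has a single member, and its set of
attachments is $Z$.
\end{lemma}

\begin{proof}
Let $a(Q)$ be the number of attachments of $Q$, let $j$ be the number of
joints, and let $d(w)$ be the number of members that contain a joint $w$. Put
\[
 \sigma_1=\sum_Q(a(Q)-2),\qquad \sigma_2=\sum_w(d(w)-2),\qquad
 \sigma_3=\sum_Q|Q\cap Z| .
\]
All terms of these sums are non-negative. Since $\ex(\PP/Z)=\sum_Qa(Q)-j$ and
$\sum_Qa(Q)=\sum_wd(w)+\sigma_3$, we have
\[
 \sigma_1+\sigma_2+\sigma_3=2\bigl(\ex(\PP/Z)-|\PP|\bigr).
\]
Call $Q$ \emph{big} if $a(Q)\ge3$. There are at most $\sigma_1$ big members,
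and together they have at most $3\sigma_1$ attachments. At most $3\sigma_2$
members contain a joint $w$ with $d(w)\ge3$, and at most $\sigma_3$ members
meet $Z$. Every remaining member has exactly two attachments, both of which are
joints $w$ with $d(w)=2$. By (ii), the other member through such a joint is
big. So at most $3\sigma_1/2$ members remain. Altogether
$|\PP|\le3(\sigma_1+\sigma_2+\sigma_3)$, which gives the first statement.

For the second one, keep in the incidence graph only the members and their
attachments. The resulting forest has no isolated vertex, and by (i) all its
leaves are in $Z$. So $|Z|=2$ and the forest is a path between the two elements
of $Z$. By (ii) this path contains no joint, so it contains a single member.
\end{proof}

\section{Controlled classes that contain no short cycle}\label{s:main}

In this section an integer $\rho\ge2$ is fixed, and we prove the following.

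\begin{theorem}\label{t:main}
There is a hereditary class $\CC_\rho$ with unbounded chromatic number such
that every $G\in\CC_\rho$ has girth at least $2\rho+1$ and satisfies
$\chi(G)\le3\chi^\rho(G)+6$.
\end{theorem}

It follows from a stronger statement, in which the subgraphs of small radius
that witness a large chromatic number are specified in advance.

\begin{theorem}\label{t:sequence}
There are graphs $F_2,F_3,\dots$ of girth at least $2\rho+1$ and radius at most
$\rho$, with $\chi(F_N)=N$, such that for all $c,N\ge2$ every $F_c$-free
induced subgraph of $F_N$ has chromatic number at most $3c+3$.
\end{theorem}

Indeed, let $\CC_\rho$ consist of the induced subgraphs of the graphs $F_N$.
Take a non-null graph $G\in\CC_\rho$ and put $c=\chi^\rho(G)+1$. A copy of
$F_c$ in $G$ would lie in a ball of radius $\rho$. So $G$ is $F_c$-free, and
$\chi(G)\le3c+3=3\chi^\rho(G)+6$. Note also that a proper hereditary subclass
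of $\CC_\rho$ omits some $F_c$, and so has bounded chromatic number.

\medskip

The graphs $F_N$ are obtained by alternating two operations. One is the
$\rho$-cone, and we now define the other one.

Let $N\ge3$. For $2\le j<N$, let $F_j$ be a ranked graph with at least two
vertices and with ranks in $[j]$. Let $k$ be the largest number of vertices of
these graphs, and put
\[
 L=(20k+1)(N+k+1),\qquad g=\max(2\rho,\,40k+2).
\]
Let $V$ be the union of disjoint sets $V_1,\dots,V_N$ of the same size $n$, and
give rank $a$ to the elements of $V_a$. A \emph{type} is a pair $(s,J)$ with
$s\in[N]$, $J\subseteq\{s,\dots,N\}$ and $2\le|J|<N$. A \emph{piece} of type
$(s,J)$ is a copy of $F_{|J|}$ on a subset of $V$, in which the vertices of
rank $i$ of $F_{|J|}$ are placed in $V_a$, where $a$ is the $i$-th smallest
element of $J$. We call $s$ the \emph{scale} of the piece. Observe that
$s\le N-1$, and that all vertices of the piece have rank at least $s$. We
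identify a piece with its vertex set.

A ranked graph $G$ on $V$, given as the union of a family of pieces, is a
\emph{mixture} of $F_2,\dots,F_{N-1}$ if there are positive reals
$\delta_1,\dots,\delta_{N+1}$ and $\eta_1,\dots,\eta_N$ with
\[
 \delta_1=1/N,\qquad L\delta_{s+1}\le\eta_s\le\delta_s\quad(s\in[N]),\qquad
 \delta_{N+1}n\ge2,
\]
such that the pieces of the family have the following properties, for every
$s\in[N]$.
\begin{enumerate}
\item[(M1)] Their incidence graph has no cycle of length at most $2g$.
\item[(M2)] If $(s,J)$ is a type and $Y\subseteq V$ satisfies
  $|Y\cap V_a|\ge\delta_sn$ for all $a\in J$, then $Y$ contains a piece of type
  $(s,J)$.
\item[(M3)] Every family $\PP$ of at most $2\eta_sn$ pieces of scale at most
  $s$ satisfies $\ex(\PP)\le\frac{21}{20}|\PP|$.
\item[(M4)] Every set of at most $L\delta_{s+1}n$ vertices meets at most
  $\eta_sn$ pieces of scale at most $s$.
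\end{enumerate}
By (M1), two pieces share at most one vertex. Hence each piece is an induced
subgraph of $G$, and each edge of $G$ lies in exactly one piece.

Theorem~\ref{t:sequence} rests on three lemmas. The first one provides
mixtures, and the other two say that both operations preserve flexibility.

\begin{lemma}\label{l:exist}
Any ranked graphs $F_2,\dots,F_{N-1}$ as above have a mixture.
\end{lemma}

\begin{lemma}\label{l:cone}
Let $F$ be a ranked graph that is the $\rho$-cone over $G$, and let
$X\subseteq V(F)$. If $G[X\cap V(G)]$ is $q$-flexible, then so is $F[X]$.
\end{lemma}

\begin{lemma}\label{l:mix}
Let $G$ be a mixture, let $c\ge2$ and let $X\subseteq V(G)$. Suppose that $X$
contains no piece of a type $(s,J)$ with $|J|=c$, and that $G[X\cap Q]$ is
$(c+1)$-flexible for every piece $Q$. Then $G[X]$ is $(c+1)$-flexible.
\end{lemma}

We first derive the theorem from these lemmas.

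\begin{proof}[Proof of Theorem~\ref{t:sequence}]
Let $F_2$ be a single edge, with ranks $1$ and $2$. For $N\ge3$, let $G_N$ be a
mixture of $F_2,\dots,F_{N-1}$, and let $F_N$ be the $\rho$-cone over $G_N$. We
give rank $1$ to the apex. The other new vertices have degree two, so they can
be ranked greedily in $[3]$. Thus the ranks of $F_N$ are in $[N]$, and
$\chi(F_N)\le N$.

Suppose that $G_N$ has a proper coloring with $N-1$ colors. In each $V_a$ some
color occurs at least $n/N=\delta_1n$ times, and two sets $V_a$ and $V_b$ have
such a color in common. By (M2) for the type $(1,\{a,b\})$, this color class
contains an edge, a contradiction. So $\chi(F_N)=N$.

The radius of $F_N$ is at most $\rho$. A cycle of $G_N$ of length $\ell$ that
does not lie in one piece splits into maximal paths that do. Their ends and
their pieces form a closed non-backtracking walk of length at most $2\ell$ in
the incidence graph, so $\ell>g\ge2\rho$ by (M1). By induction, $G_N$ and $F_N$
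have girth at least $2\rho+1$.

Now fix $c\ge2$. We show by induction on $N$ that every $F_c$-free induced
subgraph of $F_N$ is $(c+1)$-flexible. By Remark~\ref{r:flex}, this is true for
$N=2$ and it implies the theorem. Let $N\ge3$ and let $G_N[X]$ be $F_c$-free.
A piece of a type $(s,J)$ with $|J|=c$ is an induced copy of $F_c$, so $X$
contains no such piece. For every piece $Q$, the graph $G_N[X\cap Q]$ is, up to
an increasing renaming of the ranks, an $F_c$-free induced subgraph of some
$F_j$ with $j<N$. So it is $(c+1)$-flexible, and so is $G_N[X]$ by
Lemma~\ref{l:mix}. Lemma~\ref{l:cone} extends this conclusion to the
$F_c$-free induced subgraphs of $F_N$.
\end{proof}

\subsection{Existence of mixtures: proof of Lemma~\ref{l:exist}}

\textit{We are given $F_2,\dots,F_{N-1}$, and we look for constants and pieces
that satisfy (M1)--(M4).}

\begin{proof}
Put $\delta_1=1/N$. For $s=1,\dots,N$ in turn, we do the following. Let
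$D_s=\lceil8N\delta_s^{-k}\rceil$, and let $M_s$ be the sum of $D_r$ over all
types $(r,J)$ with $r\le s$. Choose $\eta_s>0$ such that
\[
 \eta_s\le\delta_s,\qquad 2k\eta_s\le1,\qquad
 eM_s2^kk^2(2\eta_s)^{1/20}\le\frac1{10N}.
\]
Then choose $\delta_{s+1}>0$ such that
\[
 L\delta_{s+1}\le\eta_s,\qquad
 2^{M_s+N}(kL\delta_{s+1})^{\eta_s}\le\frac12 .
\]
These constants do not depend on $n$, which now tends to infinity.

For each type $(s,J)$, draw $D_sn$ random maps from $V(F_{|J|})$ to $V$. A
vertex of rank $i$ is sent to a uniformly random element of $V_a$, where $a$ is
the $i$-th smallest element of $J$, and all choices are independent. There are
$M_sn$ maps of scale at most $s$.

The expected number of maps that are not injective is at most $M_Nk^2$. For
$2\le r\le g$, an \emph{$r$-circuit} is a sequence of $r$ different draws
$f_1,\dots,f_r$, with distinct vertices $x_i,y_i$ in the domain of each $f_i$,
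such that $f_i(y_i)=f_{i+1}(x_{i+1})$ for all $i$ modulo $r$. These $r$
equalities are independent events of probability at most $1/n$. So the expected
number of $r$-circuits is at most $(M_Nk^2)^r$. Discard all maps that are not
injective or belong to such a circuit. By Markov's inequality, fewer than $n$
maps are discarded, with probability tending to $1$. The remaining maps define
our pieces, and (M1) holds.

Fix a type $(s,J)$ and a set $Y$ as in (M2). The number of maps of this type
with image in $Y$ is binomial, with mean at least $\delta_s^kD_sn\ge8Nn$. So it
is less than $n$ with probability at most $e^{-Nn}$. There are at most $2^{Nn}$
sets $Y$ and a bounded number of types. Hence (M2) holds with probability
tending to $1$.

Fix $m$ maps of scale at most $s$, where $1\le m\le2\eta_sn$, and reveal their
at most $km$ values one by one. Whatever the earlier values are, a value repeats
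one of them with probability at most $km/n\le1$. If the maps define pieces,
then the excess of these pieces is the number of repetitions. So the
probability that some $m$ pieces violate (M3) for this $s$ is at most
\[
 \binom{M_sn}{m}\,2^{km}\Bigl(\frac{km}{n}\Bigr)^{21m/20}
 \le\Bigl(eM_s2^kk^2\Bigl(\frac mn\Bigr)^{1/20}\Bigr)^m\le(10N)^{-m}.
\]
The sum over $m$ and $s$ is at most $1/9$.

Finally, the image of a map meets a given set of at most $L\delta_{s+1}n$
vertices with probability at most $kL\delta_{s+1}\le1$. Summing over all sets
of vertices and all sets of more than $\eta_sn$ maps of scale at most $s$, we
see that (M4) fails for $s$ with probability at most
\[
 2^{Nn}\,2^{M_sn}(kL\delta_{s+1})^{\eta_sn}\le2^{-n}.
\]
So for large $n$ we have $\delta_{N+1}n\ge2$, and the four properties hold
together with positive probability.
\end{proof}

\subsection{Coloring a cone: proof of Lemma~\ref{l:cone}}

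\textit{Here $F$ is the $\rho$-cone over $G$, the graph $G[X\cap V(G)]$ is
$q$-flexible, and we must meet a request $(R,\gamma,\tau,\psi)$ on $F[X]$.}

\begin{proof}
A vertex outside $R$ has at least three available colors, so it can be colored
whenever at most two of its neighbors are already colored.

Let $R'$ be the set of vertices of $X\cap V(G)$ that are in $R$ or have a
neighbor in $R\sm V(G)$. A vertex outside $V(G)$ has at most one neighbor in
$V(G)$, so $|R'|\le2$. A vertex of $R'\sm R$ has one neighbor outside $V(G)$
and at most one neighbor in $R'$. So we can color the vertices of $R'\sm R$ one
after the other.

The coloring of $R'$, the threshold $\tau$ and the restriction of $\psi$ form a
request on $G[X\cap V(G)]$. We meet it. By the choice of $R'$, this creates no
conflict with $R\sm V(G)$. Next we color the apex, if it is in $X\sm R$. This
is possible because it has no neighbor in $V(G)$, so that its colored neighbors
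are in $R$. The remaining vertices of $X$ have degree at most two, and we color
them last.
\end{proof}

\subsection{Coloring a mixture: proof of Lemma~\ref{l:mix}}

\textit{Here $G$ is a mixture and $q=c+1$. The set $X$ contains no piece of a
type $(s,J)$ with $|J|=c$, and its intersection with each piece is
$q$-flexible. We must meet a request $(R,\gamma,\tau,\psi)$ on $G[X]$.}

\medskip

At each scale, $X$ is dense in only a few of the ranks used at that scale, and
we give different palettes to these ranks. This takes care of the pieces that
meet $X$ only in those ranks. For the other pieces we divide $V$ into levels,
grown outwards from $R$. The pieces of one level have small excess over the
levels colored before it, so they can be colored with the help of
Lemma~\ref{l:reduce}.

\begin{proof}
Put $X_a=(X\sm R)\cap V_a$ and $I=\{a:X_a\ne\emptyset\}$. The domain of $\psi$
is $T=\{a\in I:a\ge\tau\}$. For $s\in[N]$, let $A_s$ be the set of all $a\in I$
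such that
\[
 a\in\{s,s+1\},\qquad\text{or}\qquad
 a\ge s+2\ \text{ and }\ |X_a|\ge\delta_{s+2}n .
\]
Let $B_s$ be the union of the sets $X_a$ with $a\ge s$ and $a\notin A_s$. Then
$B_{N-1}=B_N=\emptyset$, and $|B_s|\le N\delta_{s+2}n$ for $s\le N-2$. We also
put $B_0=\emptyset$.

\begin{claim}\label{c:psi}
The map $\psi$ extends to a map from $I$ to $[q]$ that is injective on every
$A_s$.
\end{claim}

\begin{proofclaim}
If $A_s$ contained a set $J$ of $c$ ranks that are all at least $s+2$, then
$(s+2,J)$ would be a type, and $X$ would contain a piece of this type by (M2).
So $|A_s|\le(c-1)+2=q$.

Go through the ranks $a\in I\sm T$ in decreasing order. Since $a\in A_a$, the
set $A_a\sm\{a\}$ has at most $q-1$ elements. They are larger than $a$, so
their images are already defined. Choose $\psi(a)$ different from these images.

Now let $a<b$ be two elements of $A_s$. If $a\in T$, then $b\in T$ and
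$\psi(a)\ne\psi(b)$. If $a\notin T$, it is enough to see that $b\in A_a$. This
is clear if $b=a+1$. Otherwise $b\ge a+2\ge s+2$, and
$|X_b|\ge\delta_{s+2}n\ge\delta_{a+2}n$.
\end{proofclaim}

From now on $\psi$ denotes this extension. Call a set $Z\subseteq V$
\emph{$s$-closed} if $\ex(\PP/Z)\le\frac{11}{10}|\PP|$ for every family $\PP$
of at most $\eta_sn$ pieces of scale at most $s$, none of which is contained in
$Z$. The next claim is a version of the closure used in Hrushovski's
constructions \cite{hrushovski}.

\begin{claim}\label{c:closure}
If $s\in[N]$ and $U\subseteq V$ satisfies $20|U|\le\eta_sn$, then $U$ is
contained in an $s$-closed set of size at most $(20k+1)|U|$.
\end{claim}

\begin{proofclaim}
Among the families of at most $2\eta_sn$ pieces of scale at most $s$, choose
$\PP^*$ so as to maximize $\ex(\PP^*/U)-\frac{11}{10}|\PP^*|$. Comparing with
the empty family and using (M3), we get
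\[
 \tfrac{11}{10}|\PP^*|\le\ex(\PP^*/U)\le\ex(\PP^*)+|U|
 \le\tfrac{21}{20}|\PP^*|+|U| .
\]
So $|\PP^*|\le20|U|\le\eta_sn$, and $Z=U\cup V(\PP^*)$ has size at most
$(20k+1)|U|$. Let $\PP$ be a family as in the definition of an $s$-closed set.
It has no member in common with $\PP^*$, so
\[
 \ex\bigl((\PP^*\cup\PP)/U\bigr)=\ex(\PP^*/U)+\ex(\PP/Z).
\]
Since $|\PP^*\cup\PP|\le2\eta_sn$, the choice of $\PP^*$ gives
$\ex(\PP/Z)\le\frac{11}{10}|\PP|$.
\end{proofclaim}

\begin{claim}\label{c:levels}
There are sets $V=W_0\supseteq W_1\supseteq\dots\supseteq W_{N+1}=R$ such that
$|W_N|\le40k+2$, $B_s\subseteq W_{s+1}$ for every $s\in[N]$, and for every
$s\in[N-1]$:
\begin{enumerate}
\item[(a)] $W_{s+1}$ is $s$-closed;
\item[(b)] every piece of scale $s$ that meets $W_{s+1}$ is contained in $W_s$;
\item[(c)] $W_s$ contains at most $\eta_sn$ pieces of scale at most $s$.
\end{enumerate}
\end{claim}

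\begin{proofclaim}
We build $W_N,\dots,W_1$ in this order, in such a way that
$|W_s|\le L\delta_{s+1}n$. By (M4), this bound implies (c).

We have $20|R|\le40\le L\delta_Nn\le\eta_{N-1}n$. So by (\ref{c:closure}) there
is an $(N-1)$-closed set $W_N\supseteq R$ with
$|W_N|\le40k+2\le L\delta_{N+1}n$.

Let $s\in[N-1]$, and suppose that $W_{s+1}$ is built. Let $U$ be the union of
$W_{s+1}$, of $B_{s-1}$, and of all pieces of scale $s$ that meet $W_{s+1}$. We
have $|W_{s+1}|\le L\delta_{s+2}n\le\delta_{s+1}n$. By (M4) for $s+1$, at most
$\eta_{s+1}n\le\delta_{s+1}n$ pieces are added. Therefore
\[
 |U|\le(N+k+1)\delta_{s+1}n,\qquad\text{that is,}\qquad
 (20k+1)|U|\le L\delta_{s+1}n .
\]
If $s=1$, put $W_1=U$. Otherwise $20|U|\le L\delta_{s+1}n\le\eta_{s-1}n$, and
(\ref{c:closure}) gives an $(s-1)$-closed set $W_s\supseteq U$ of size at most
$L\delta_{s+1}n$.
\end{proofclaim}

For $0\le t\le N$, the vertices of $W_t\sm W_{t+1}$ have \emph{level} $t$. Let
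$v\in X\sm R$ have level $t$. If $\pi(v)\ge\min(t,\tau)$, the \emph{admissible}
colors of $v$ are those of $P_{\psi(\pi(v))}$. Otherwise all $3q$ colors are
admissible. To meet the request, it is enough to extend $\gamma$ to a proper
coloring of $G[X]$ with admissible colors.

For $t\in[N]$, let $\PP_t$ be the family of pieces of scale at most $t$ that
are contained in $W_t$ but not in $W_{t+1}$.

\begin{claim}\label{c:piece}
Let $Q\in\PP_t$, and let $R'$ be a set of at most two vertices with
$X\cap Q\cap W_{t+1}\subseteq R'\subseteq X\cap Q$. Every proper $3q$-coloring
of $G[R']$ extends to a proper coloring of $G[X\cap Q]$ in which the other
vertices have admissible colors.
\end{claim}

\begin{proofclaim}
All vertices of $(X\cap Q)\sm R'$ have level $t$. Let $T'$ be the set of those
of their ranks that are at least $\min(t,\tau)$. If $\tau\le t$, then
$T'\subseteq T$. If $t<\tau$, then $T'\subseteq A_t$, because a vertex of level
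$t$ is not in $B_t$. In both cases $\psi$ is injective on $T'$. So the coloring
of $R'$, the threshold $\min(t,\tau)$ and the restriction of $\psi$ to $T'$
form a request on $G[X\cap Q]$. This graph is $q$-flexible, and a coloring that
meets the request is the desired extension.
\end{proofclaim}

\begin{claim}\label{c:level}
Let $t\in[N]$, and suppose that the vertices of $X\cap W_{t+1}$ have received
colors, which agree with $\gamma$ on $R$. For every $\PP\subseteq\PP_t$, we can
give admissible colors to the vertices of $(X\cap V(\PP))\sm W_{t+1}$ so that
$G[X\cap Q]$ is properly colored for all $Q\in\PP$.
\end{claim}

\begin{proofclaim}
We use induction on $|\PP|$, the empty family being trivial. Joints and
attachments are taken with respect to $\PP$ and $Z=W_{t+1}$.

Suppose first that some $Q\in\PP$ has at most one attachment. Apply the
induction hypothesis to $\PP\sm\{Q\}$. At most one vertex of $Q$ is then
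colored, and (\ref{c:piece}) completes the coloring.

Suppose next that a joint $w$ lies in exactly two members $Q$ and $Q'$, whose
sets of attachments are $\{w,u\}$ and $\{w,u'\}$. Apply the induction
hypothesis to $\PP\sm\{Q,Q'\}$. No vertex of $Q\cup Q'$ other than $u$ and $u'$
is then colored. If $w\in X$, give it an admissible color that is not used on
$u$ or $u'$. Such a color exists, since $w$ has at least three admissible
colors. By (M1) we have $Q\cap Q'=\{w\}$, so we can finish by applying
(\ref{c:piece}) to $Q$ and to $Q'$.

We may thus assume that conditions (i) and (ii) of Lemma~\ref{l:reduce} hold.
If $t<N$, then (a) and (c) of (\ref{c:levels}) give
$\ex(\PP/Z)\le\frac{11}{10}|\PP|$, which contradicts that lemma. So $t=N$ and
$Z=R$. Since $|V(\PP)|\le|W_N|\le g$, the incidence graph of $\PP$ is a forest
by (M1). By Lemma~\ref{l:reduce}, $\PP$ has a single member, whose set of
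attachments is $R$. As $\gamma$ is proper, (\ref{c:piece}) applies to this
member.
\end{proofclaim}

We can now color $G[X]$. Start with $\gamma$, and treat the levels
$t=N,N-1,\dots,0$ in this order. At level $t\ge1$, apply (\ref{c:level}) to
$\PP_t$, and then give arbitrary admissible colors to the other vertices of $X$
of level $t$. At level $0$, give arbitrary admissible colors to all vertices of
$X$.

It remains to check that the ends of an edge $uv$ of $G[X]$ have different
colors. Let $Q$ be the piece that contains $uv$, and let $s$ be its scale.

If $Q$ meets $W_{s+1}$, then $Q\subseteq W_s$ by (b). Let $t\ge s$ be the
largest index such that $Q\subseteq W_t$. If $t=N+1$, then $u$ and $v$ are
colored by $\gamma$. Otherwise $Q\in\PP_t$, and $G[X\cap Q]$ is properly
colored by (\ref{c:level}).

If $Q$ does not meet $W_{s+1}$, then $u$ and $v$ have level at most $s$, while
their ranks are at least $s$. So their colors belong to $P_{\psi(\pi(u))}$ and
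$P_{\psi(\pi(v))}$. Neither of them is in $B_s$, so $\pi(u)$ and $\pi(v)$ are
two distinct elements of $A_s$. By (\ref{c:psi}), the two palettes are
disjoint.
\end{proof}

\section{Holes in controlled classes of largest girth}\label{s:holes}

The class $\CC_\rho$ has no hole of length at most $2\rho$. The following
consequence of Theorem~\ref{t:rainbow} shows that a class of this kind has
holes of all the other lengths.

\begin{theorem}\label{t:holes}
Let $\rho\ge2$. A $\rho$-controlled class of graphs of girth at least $2\rho+1$
with unbounded chromatic number contains a hole of length $\ell$ for every
$\ell\ge2\rho+1$.
\end{theorem}

\begin{proof}
Since the class is $\rho$-controlled, we can choose a member $G$ and a vertex
$z$ such that the ball of radius $\rho$ around $z$ has chromatic number as
large as we wish. Let $S_i$ be the set of vertices at distance $i$ from $z$.
Because of the girth, $S_0,\dots,S_{\rho-1}$ are stable sets, and for
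$1\le i\le\rho$ each vertex of $S_i$ has exactly one neighbor in $S_{i-1}$. So
$S_0\cup\dots\cup S_{\rho-1}$ induces a tree, and $\chi(G[S_\rho])$ is large.

For $v\in S_\rho$, let $Q_v$ be the unique path of length $\rho$ from $v$ to
$z$, and color $v$ with the vertex of $Q_v$ that lies in $S_1$. This coloring
is proper, since an edge with both ends of the same color would lie on a cycle
of length at most $2\rho-1$. By Theorem~\ref{t:rainbow}, $G[S_\rho]$ has an
induced path $P$ of length $\ell-2\rho$ whose vertices have pairwise different
colors. Let $u$ and $v$ be its ends. The paths $Q_u$ and $Q_v$ share only $z$,
so together with $P$ they form a cycle of length $\ell$. A chord of this cycle
would have to join a vertex of $P$ to the neighbor of $u$ or $v$ in
$S_{\rho-1}$, and then two vertices of $P$ would have the same color. So the
cycle is a hole.
\end{proof}

\end{document}
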